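\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\calC}{\mathcal C}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

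\title{Separating hash families with nearly optimal universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fix $t\ge3$ and $k\ge2$, and let $N=(t-1)(k-1)+1$. The largest size
$p_t(N,q)$ of a $q$-ary $t$-perfect hash family of length $N$ is $O(q^k)$,
and Wei and Ge recently showed that it is at least $q^{k-o(1)}$.
We prove that $p_t(N,q)\ge q^k\exp(-O(\sqrt{\log q}))$ for all $t$ and $k$.
For $k\ge12t-33$, and in particular for $t=3$ and every $k\ge3$, we prove the
stronger bound $p_t(N,q)\ge q^k/(\log q)^{O(1)}$.
In the other direction, we show that $p_t(N,q)=o(q^k)$ whenever $t>k$.
The proofs use the real embeddings of a number field, a nonlinear subcode of
a linear code of dimension $k+1$, and a regularity argument.
\end{abstract}

\section{Introduction}

A hash family of length $N$ over an alphabet $Y$ of size $q$ can be described
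as a code $\calC\subseteq Y^N$. The codewords form the \emph{universe}, and
the $N$ coordinates, called \emph{rows}, are the hash functions. A set of
codewords is \emph{separated} if its entries in some row are pairwise
distinct. If all $t$-subsets of $\calC$ are separated, then $\calC$ is a
\emph{$t$-perfect hash family}, or $t$-PHF. The maximum size of a $t$-PHF in
$Y^N$ is denoted by $p_t(N,q)$.

This is a special case of the following notion. Let $s\ge2$, and let
$w_1,\ldots,w_s$ be positive integers with sum $u$. The code is a
\emph{separating hash family of type $\{w_1,\ldots,w_s\}$} if any $s$ disjoint
sets of codewords, of sizes $w_1,\ldots,w_s$, use pairwise disjoint sets of
symbols in some row. Let $C(N,q,\{w_1,\ldots,w_s\})$ be the maximum size of
such a code. Blackburn, Etzion, Stinson and Zaverucha~\cite{BESZ} proved that
\begin{equation}\label{eq:classical}
 C(N,q,\{w_1,\ldots,w_s\})=O\bigl(q^{\lceil N/(u-1)\rceil}\bigr).
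\end{equation}
A probabilistic construction~\cite{Blackburn} attains this order when
$(u-1)\mid N$, and they asked whether the exponent is correct for the other
lengths as well.

A $u$-PHF has every type of total weight $u$, and adding rows preserves
separation. The decisive case is therefore that of a $t$-PHF of length
$(t-1)(k-1)+1$, the shortest length at which \eqref{eq:classical} has exponent
$k$. For $k=2$, the estimate $q^{2-o(1)}\le p_t(t,q)=o(q^2)$ was proved by
Shangguan and Ge~\cite{SG} for $t=3,4$. For general $t$, the upper bound is
due to Ge, Shangguan and Wang~\cite{GSW} and the lower bound to Wei, Zhang and
Ge~\cite{WZG}. Recently the exponent was determined for all $k$.

\begin{theorem}[Wei and Ge {\cite[Theorem~1.3]{WG}}]\label{thm:WG}
For fixed $t,k\ge2$ and $N=(t-1)(k-1)+1$, one has $p_t(N,q)\ge q^{k-o(1)}$.
\end{theorem}

The construction in \cite{WG} loses a factor $\exp(O((\log q)^\gamma))$, for
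an unspecified $\gamma<1$. To our knowledge, it was not known for any $k\ge3$
that an unbounded loss is ever necessary; an unsuccessful attempt to prove
$p_3(5,q)=o(q^3)$ is reported in \cite[Section~7]{GSW}. This leaves the
following question.

\begin{question}\label{ques:main}
Fix $t\ge3$ and $k\ge2$, and let $N=(t-1)(k-1)+1$. Does $p_t(N,q)/q^k$ tend to
zero, and if so, how fast?
\end{question}

Our first result bounds the loss, for all parameters, by a factor of the same
form as in Behrend's construction~\cite{Behrend}.

\begin{theorem}\label{thm:behrend}
Fix $t\ge3$ and $k\ge2$, and let $N=(t-1)(k-1)+1$. Then
\[
 p_t(N,q)\ge q^k\exp\bigl(-O(\sqrt{\log q})\bigr).
\]
\end{theorem}

For $k=2$, replacing $O(\sqrt{\log q})$ by $o(\sqrt{\log q})$ would improve the
lower bound in the $(6,3)$-problem of Ruzsa and Szemer\'edi~\cite{RS}; see
Section~\ref{sec:remarks}. Our second result shows that for larger $k$ the
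loss can be made far smaller.

\begin{theorem}\label{thm:polylog}
Fix $t\ge3$ and $k\ge12t-33$, and let $N=(t-1)(k-1)+1$. Then
\[
 p_t(N,q)\ge \frac{q^k}{(\log q)^{O(1)}}.
\]
In particular, $p_3(2k-1,q)\ge q^k/(\log q)^{O(1)}$ for every $k\ge3$.
\end{theorem}

Our third result shows that for every exponent $k$, the order $q^k$ is
unattainable once $t>k$.

\begin{theorem}\label{thm:upper}
Fix $t>k\ge2$ and $N\le(t-1)(k-1)+\lfloor(t-1)/k\rfloor$. Then
$p_t(N,q)=o(q^k)$. In particular, this holds for $N=(t-1)(k-1)+1$.
\end{theorem}

The lower bounds extend to all separating types.

\begin{corollary}\label{cor:shf}
Fix a type $\{w_1,\ldots,w_s\}$ of total weight $u\ge3$ and a length $N\ge u$,
and put $k=\lceil N/(u-1)\rceil$. Then
$C(N,q,\{w_1,\ldots,w_s\})\ge q^k\exp(-O(\sqrt{\log q}))$. If $k\ge12u-33$,
then $C(N,q,\{w_1,\ldots,w_s\})\ge q^k/(\log q)^{O(1)}$.
\end{corollary}

\begin{proof}
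We have $k\ge2$ and $N\ge(u-1)(k-1)+1$. Take the $u$-PHF given by
Theorem~\ref{thm:behrend} or Theorem~\ref{thm:polylog}, and pad it with
constant rows.
\end{proof}

Thus, for each type, \eqref{eq:classical} is sharp up to a power of $\log q$
for all but finitely many lengths. Our results do not settle
Question~\ref{ques:main} completely. In particular, for $3\le t\le k$ we do
not decide whether $p_t(N,q)=o(q^k)$. Section~\ref{sec:remarks} shows that a
negative answer would solve an open problem on induced matchings.

\subsection{Main ideas}

The proof of Theorem~\ref{thm:behrend} starts from the framework of Wei and
Ge~\cite{WG}, which builds on work of Alon and Shapira~\cite{AS}. A codeword is
a linear image of one \emph{head} and $k-1$ \emph{tail} parameters. The
collisions in an unseparated set form a multigraph, and a packing of spanning
trees allows the tails to be eliminated. What remains is one linear equation
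in the heads. Behrend's sphere argument applies if this equation expresses one
head as a convex combination of the others, but different multigraphs impose
different sign conditions on the coefficients. We take the head coefficients
in a totally real number field and give each multigraph its own real
embedding, in which its equation is convex (Lemma~\ref{lem:convex}). A single
sphere over the field then serves all the equations. Totally real fields of
growing degree appear in several recent constructions, such as
\cite{BSSZ,GH}. Here the field is fixed.

The loss in Behrend's method comes from avoiding carries, which costs a
constant factor in every digit. For Theorem~\ref{thm:polylog} we work modulo a
prime of polylogarithmic size and discard only an $O(1/\log q)$ fraction in
each digit. We use a linear code of dimension $k+1$, whose extra parameter
records the approximate values of finitely many linear forms in the other $k$.
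If $w-u$ is a prescribed linear function of $v-u$, then the change in this
record from $u$ to $w$ can be read from $u$ and $v$ alone. After fixing a few
inner products, each of the forms on which $u$ and $v$ agree must take the
same value on $w$ (Proposition~\ref{prop:three}). This use of inner products is
inspired by the induced matchings of Fischer et al.~\cite{FLNRRS}. Spreading
collisions in this way contradicts the existence of a minimal collision
multigraph.

For Theorem~\ref{thm:upper}, the main case is $t=k+1$. We find a codeword $c$,
together with $k-1$ codewords that each agree with $c$ on their own block of
$k-1$ rows. The last $k$ rows are covered by one further codeword, which
agrees with each of these $k$ codewords in one row. To find it, we only need a
$k$-partite hypergraph to meet a product of sets, and a regularity lemma for
vertex partitions suffices.

\medskip
\noindent\textbf{Organization and notation.}
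Section~\ref{sec:graphs} contains the facts about multigraphs shared by the two
constructions. Theorem~\ref{thm:behrend} is proved in
Section~\ref{sec:field}, Theorem~\ref{thm:polylog} in
Sections~\ref{sec:three} and~\ref{sec:polylog}, and Theorem~\ref{thm:upper} in
Section~\ref{sec:upper}. Section~\ref{sec:remarks} discusses the remaining gap.

Logarithms are natural, and $[n]=\{1,\ldots,n\}$. Throughout, $q$ is
sufficiently large, and implied constants may depend on all fixed parameters.
In Sections~\ref{sec:graphs}--\ref{sec:polylog} we have $N=(t-1)(k-1)+1$.

\section{Tight and exact collision multigraphs}\label{sec:graphs}

The material in this section is essentially that of \cite[Section~4]{WG}. We
include proofs because we need it in two different dimensions.

A \emph{labeled graph} is a loopless multigraph with at least two and at most
$t$ vertices, whose edges are distinct elements of $[N]$. We name the ends of
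an edge $e$ arbitrarily as $e^+$ and $e^-$. Up to renaming vertices, there are
finitely many labeled graphs. We write $e(G)$ for the number of edges of $G$,
and $e_G(X)$ for the number of edges inside $X\subseteq V(G)$.

\begin{definition}[Tight and exact graphs]
Let $h\ge1$, and let $G$ be a labeled graph on $r$ vertices such that
$e_G(X)\le h(|X|-1)$ whenever $\emptyset\ne X\subsetneq V(G)$. We call $G$
\emph{$h$-tight} if $e(G)=h(r-1)$, and \emph{$h$-exact} if $e(G)=h(r-1)+1$.
\end{definition}

Deleting any edge of an $h$-exact graph leaves an $h$-tight graph.

\begin{lemma}\label{lem:subgraph}
Let $G$ be a labeled graph on $r$ vertices. If $e(G)\ge h(r-1)$, then $G$ has
an $h$-tight subgraph. If $e(G)\ge h(r-1)+1$, then $G$ has an $h$-exact
subgraph.
\end{lemma}

\begin{proof}
Let $i=0$ or $i=1$, respectively. Take a minimal set $X$ with $|X|\ge2$ and
$e_G(X)\ge h(|X|-1)+i$, and keep exactly $h(|X|-1)+i$ of the edges inside it.
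\end{proof}

Given maps $f_1,\ldots,f_N$ from a set $A$ to an alphabet, a \emph{collision
graph} is a labeled graph whose vertices are distinct elements of $A$ and in
which $f_e(e^+)=f_e(e^-)$ for every edge $e$.

\begin{corollary}\label{cor:criterion}
Suppose that $|A|\ge t$, that the alphabet has at most $q$ symbols, and that no
collision graph is $(k-1)$-exact. Then $p_t(N,q)\ge|A|$.
\end{corollary}

\begin{proof}
If no $f_e$ is injective on some $t$-subset of $A$, then choosing a colliding
pair for each $e$ gives a collision graph with $t$ vertices and
$(k-1)(t-1)+1$ edges. This contradicts Lemma~\ref{lem:subgraph}. Hence the
words $(f_1(a),\ldots,f_N(a))$, $a\in A$, are distinct and form a $t$-PHF.
\end{proof}

\begin{theorem}[Nash-Williams~\cite{NW}, Tutte~\cite{Tutte}]\label{thm:NWT}
A finite multigraph has $h$ edge-disjoint spanning trees if and only if every
partition $\calP$ of its vertex set is crossed by at least $h(|\calP|-1)$
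edges.
\end{theorem}

\begin{lemma}[A generic matrix]\label{lem:generic}
For each $h\ge1$ there is an integer $N\times h$ matrix $M$, with rows
$M_1,\ldots,M_N$, such that the following hold.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item Every square submatrix of $M$ is nonsingular.
\item Let $F$ be $h$-tight, and assign a column $y_v$ of $h$ variables to each
vertex $v$. Then the forms $M_e(y_{e^+}-y_{e^-})$, $e\in E(F)$, are a basis of
the space of rational linear forms in the differences $y_v-y_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be $h$-tight on $r$ vertices. A partition $\calP$ is crossed by at
least $h(r-1)-h(r-|\calP|)=h(|\calP|-1)$ edges. By Theorem~\ref{thm:NWT},
$E(F)$ splits into spanning trees $T_1,\ldots,T_h$. The space in (b) has
dimension $h(r-1)=e(F)$, so (b) says that a certain determinant, a polynomial
in the entries of $M$, does not vanish. This polynomial is nonzero, because
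(b) holds when $M_e$ is the $j$th unit vector for all $e\in T_j$ and
$j\in[h]$. The minors in (a) are nonzero polynomials too. Choose an integer
point at which none of these finitely many polynomials vanishes.
\end{proof}

The proof also shows that tight graphs, and hence exact graphs, are connected.

\section{The number field and the proof of Theorem~\ref{thm:behrend}}
\label{sec:field}

Take $M$ from Lemma~\ref{lem:generic} with $h=k-1$. Let $G$ be a
$(k-1)$-exact graph, and fix a root $o\in V(G)$. The $e(G)$ forms
$M_e(y_{e^+}-y_{e^-})$ lie in a space of dimension $e(G)-1$, and any
$e(G)-1$ of them are independent. Hence there are integers $\lambda_e$, all
nonzero, such that identically
\begin{equation}\label{eq:eliminate}
 \sum_{e\in E(G)}\lambda_eM_e(y_{e^+}-y_{e^-})=0.
\end{equation}
Define integer linear forms $d_v^G$ in $a=(a_1,\ldots,a_N)$ by the identity
\begin{equation}\label{eq:head}
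 \sum_{e\in E(G)}\lambda_ea_e(x_{e^+}-x_{e^-})
 =\sum_{v\ne o}d_v^G(a)(x_v-x_o).
\end{equation}

\begin{lemma}[Simultaneous convexity]\label{lem:convex}
There are a number field $\KK$, with ring of integers $\calO$, and a vector
$a\in\calO^N$ with the following property. For every $(k-1)$-exact graph $G$,
some embedding $\sigma_G:\KK\to\R$ satisfies $\sigma_G(d_v^G(a))>0$ for all
$v\ne o$.
\end{lemma}

\begin{proof}
Since $G$ is connected, $\sum_{v\ne o}(x_v-x_o)$ is a linear combination of the
forms $x_{e^+}-x_{e^-}$. As every $\lambda_e$ is nonzero, the open cone
\[
 U_G=\{a\in\R^N: d_v^G(a)>0\text{ for all }v\ne o\}
\]
is therefore nonempty. Let $\KK$ be a totally real field whose degree $n$ is at
least the number of graphs $G$; for example, take $\Q(\cos(2\pi/\ell))$ for a
large prime $\ell$. Assign distinct embeddings $\sigma_G$ to the graphs. The
image of $\KK$ in $\R^n$ under its $n$ embeddings is the rational span of a
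basis of $\R^n$, so it is dense. Thus some $a\in\KK^N$ satisfies
$\sigma_G(a)\in U_G$ for all $G$ at once. A suitable positive integer multiple
of $a$ lies in $\calO^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:behrend}]
Fix $\KK$ and $a$ as above, put $n=[\KK:\Q]$, and fix a $\Z$-basis of $\calO$.
Let $\calO(m)$ be the set of elements whose coordinates lie in $[-m,m]$. There
is an integer $c=c(t,k)\ge1$ such that $a_ex+M_ey\in\calO(cm)$ and
$x^2\in\calO(cm^2)$ for all $e\in[N]$, $x\in\calO(m)$ and
$y\in\calO(m)^{k-1}$. Put
\[
 D=\bigl\lceil\sqrt{\log q}\,\bigr\rceil,\qquad
 m=\bigl\lfloor q^{1/(nD)}/(3c)\bigr\rfloor.
\]
By the pigeonhole principle, $x_1^2+\cdots+x_D^2$ is constant on some set
$S\subseteq\calO(m)^D$ of size at least $m^{nD}/(3cDm^2)^n$. Let $A$ consist of
the pairs $(x,y)$, where $x\in S$ is a row vector and $y$ is a
$(k-1)\times D$ matrix over $\calO(m)$. Define
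\[
 f_e(x,y)=a_ex+M_ey\in\calO(cm)^D\qquad(e\in[N]).
\]
The alphabet has size at most $(3cm)^{nD}\le q$. Since
$m^{nD}\ge q(6c)^{-nD}$ and $m^{2n}\le q^{2/D}$,
\[
 |A|\ge\frac{m^{nDk}}{(3cDm^2)^n}\ge q^k\exp\bigl(-O(\sqrt{\log q})\bigr).
\]

Suppose that $G$ is a $(k-1)$-exact collision graph, with vertices
$(x_v,y_v)$. Each edge gives
\begin{equation}\label{eq:collision}
 a_e(x_{e^+}-x_{e^-})+M_e(y_{e^+}-y_{e^-})=0.
\end{equation}
Summing with weights $\lambda_e$ and using \eqref{eq:eliminate} and
\eqref{eq:head}, we get $\sum_{v\ne o}d_v^G(a)(x_v-x_o)=0$. Let
$X_v=\sigma_G(x_v)\in\R^D$ and $\delta_v=\sigma_G(d_v^G(a))>0$. The vectors
$X_v$ have equal Euclidean norms, by the choice of $S$. Hence
\[
 \sum_{v\ne o}\delta_v\|X_v-X_o\|^2
 =-2\Bigl\langle X_o,\sum_{v\ne o}\delta_v(X_v-X_o)\Bigr\rangle=0.
\]
Since $\sigma_G$ is injective, all $x_v$ are equal. Now \eqref{eq:collision}
and Lemma~\ref{lem:generic}(b), applied to $G$ with one edge deleted, show that
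all $y_v$ are equal. But the vertices of $G$ are distinct, a contradiction.
Corollary~\ref{cor:criterion} completes the proof.
\end{proof}

\section{A three-point property}\label{sec:three}

In this section and the next, put $K=k+1$. Column vectors of length $K$ have
coordinates indexed by $0,1,\ldots,k$. A fixed rational matrix acts over
$\F_p$ by reduction, once the prime $p$ is large enough.

\begin{proposition}\label{prop:three}
Fix a finite set $\calL$ of rational $K\times K$ matrices, a finite set $\calH$
of rational row vectors of length $K$, and a finite set $\calS$ of vectors
$\xi\in\Q^K$ with $\xi_0=1$. For every sufficiently large $q$ there are a prime
$p\ge\log q$, an integer $D$ with $p^D\le q$, and a set $A$ of $K\times D$
matrices over $\F_p$ such that $|A|\ge q^k/(\log q)^{O(1)}$ and the following
hold for all $u,v,w\in A$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
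\item If all columns of $v-u$ are multiples of some $\xi\in\calS$, then $u=v$.
\item If $L\in\calL$ and $h\in\calH$ satisfy $w-u=L(v-u)$ and $hv=hu$, then
$hw=hu$.
\end{enumerate}
\end{proposition}

\begin{proof}
After scaling, we may assume that $\calH=\{h_1,\ldots,h_J\}$ consists of
integer vectors. We may also assume that
$(1,0,\ldots,0)^{\mathsf T}\in\calS$. Fix a positive integer $\Delta$ such that
$\Delta\xi\in\Z^K$ for all $\xi\in\calS$, and let $c\ge1$ bound all the numbers
$|h_j\Delta\xi|$. Put $b=\lceil\log q\rceil$. By Bertrand's postulate, choose a
prime $p$ with $b^{2J+2}\le p\le2b^{2J+2}$, and let
$D=\lfloor\log q/\log p\rfloor$. Then $D\le b$ and $q/p\le p^D\le q$.

\smallskip
\noindent\emph{The set of columns.}
Write $\overline y\in\{0,\ldots,p-1\}$ for the representative of $y\in\F_p$.
Choose $\tau,\tau'\in\F_p$ independently and uniformly. For $x\in\F_p^K$ and
$j\in[J]$, define the integers
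\[
 f_j(x)=\overline{h_jx+\tau},\qquad
 g_j(x)=\lfloor bf_j(x)/p\rfloor,\qquad
 \phi(x)=\sum_{j=1}^Jg_j(x)b^{2(j-1)}.
\]
Thus $0\le g_j(x)<b$ and $0\le\phi(x)<b^{2J}$. For $L\in\calL$, define also
\[
 f_{j,L}(x)=\overline{h_jLx+\tau'},\qquad
 \phi_L(x)=\overline{\Delta^{-1}(Lx)_0+\tau'},
\]
and let $g_{j,L}(x)$ be the coefficient of $b^{2(j-1)}$ in the base-$b^2$
expansion of $\phi_L(x)$.

For $z\in\F_p^k$, put $x(z)=(\Delta\phi(0,z),z)\in\F_p^K$. Call $z$ \emph{good}
if, for all $j$ and $L$,
\begin{enumerate}[label=(G\arabic*),nosep]
\item $f_j(0,z)$ is at distance more than $2cb^{2J}$ from every integer
multiple of $p/b$;
\item $p/b\le f_{j,L}(x(z))\le p-p/b$;
\item $\phi_L(x(z))<p-b^{2J}$ and $b\le g_{j,L}(x(z))\le b^2-b$.
\end{enumerate}
For fixed $z$, the vector $x(z)$ does not depend on $\tau'$. Hence each of
$f_j(0,z)$, $f_{j,L}(x(z))$ and $\phi_L(x(z))$ is uniform on
$\{0,\ldots,p-1\}$. As $p\ge b^{2J+2}$, each condition fails with probability
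$O(1/b)$. We can therefore fix $\tau,\tau'$ so that
\[
 A_0=\{x(z):z\text{ is good}\}
 \quad\text{has size at least}\quad(1-O(1/b))p^k.
\]

Let $x=x(z)\in A_0$, let $\xi\in\calS$, and let $\theta$ be an integer with
$|\theta|\le b^{2J}$. Passing from $(0,z)$ to $x+\theta\Delta\xi$ changes the
value of $h_j$ by the residue of an integer of absolute value at most
$2cb^{2J}$. By (G1), no $g_j$ changes. Comparing with the case $\theta=0$, we
obtain
\begin{equation}\label{eq:stable}
 x_0=\Delta\phi(x)\ \text{ in }\F_p,\qquad
 \phi(x+\theta\Delta\xi)=\phi(x).
\end{equation}
Suppose that $x,x'\in A_0$ and that $x'-x$ is a multiple of $\xi$. The zeroth
coordinate shows that $x'=x+\theta\Delta\xi$ with $\theta=\phi(x')-\phi(x)$.
By \eqref{eq:stable}, $\theta=0$, so $x=x'$. Thus (i) holds for any set of
matrices with columns in $A_0$.

\smallskip
\noindent\emph{Two integer identities.}
Let $x,x',x''\in A_0$ satisfy $x''-x=L(x'-x)$. The zeroth coordinate and
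\eqref{eq:stable} give
\[
 \phi_L(x')\equiv\phi_L(x)+\sum_{j=1}^J\bigl(g_j(x'')-g_j(x)\bigr)b^{2(j-1)}
 \pmod p.
\]
By (G3), the addition on the right causes no carry or borrow in base $b^2$,
and its result lies in $[0,p)$. The two sides are therefore equal, and
comparing digits yields
\begin{equation}\label{eq:coarse}
 g_j(x'')-g_j(x)=g_{j,L}(x')-g_{j,L}(x).
\end{equation}
We also have $f_{j,L}(x')\equiv f_{j,L}(x)+f_j(x'')-f_j(x)\pmod p$. If
$g_j(x'')=g_j(x)$, then $|f_j(x'')-f_j(x)|<p/b$, and by (G2) the right side
again lies in $[0,p)$. Hence
\begin{equation}\label{eq:fine}
 g_j(x'')=g_j(x)\quad\Longrightarrow\quad
 f_j(x'')-f_j(x)=f_{j,L}(x')-f_{j,L}(x).
\end{equation}

\smallskip
\noindent\emph{The set of matrices.}
Regard $A_0^D$ as a set of $K\times D$ matrices. Applying $f_j$, $g_j$,
$f_{j,L}$ or $g_{j,L}$ to each column of $u\in A_0^D$ gives a vector in
$\Z^D$. Let $A\subseteq A_0^D$ be a largest set on which all of
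\[
 \|g_j(u)\|^2,\qquad\langle g_j(u),g_{j,L}(u)\rangle,\qquad
 \|f_j(u)\|^2,\qquad\langle f_j(u),f_{j,L}(u)\rangle
\]
are constant. These are $O(1)$ integers in $[0,Dp^2)$. Since $D\le b$,
\[
 |A|\ge\frac{(1-O(1/b))^Dp^{Dk}}{(Dp^2)^{O(1)}}
 \ge\frac{q^k}{(\log q)^{O(1)}}.
\]

To prove (ii), suppose that $w-u=L(v-u)$ and $h_jv=h_ju$. Then
$f_j(v)=f_j(u)$ and $g_j(v)=g_j(u)$. By \eqref{eq:coarse},
\[
 \langle g_j(u),g_j(w)-g_j(u)\rangle
 =\langle g_j(v),g_{j,L}(v)\rangle-\langle g_j(u),g_{j,L}(u)\rangle=0.
\]
As $g_j(w)$ and $g_j(u)$ have equal norms, they are equal. So
\eqref{eq:fine} applies in every column, and
\[
 \langle f_j(u),f_j(w)-f_j(u)\rangle
 =\langle f_j(v),f_{j,L}(v)\rangle-\langle f_j(u),f_{j,L}(u)\rangle=0.
\]
Equality of norms now gives $f_j(w)=f_j(u)$, that is, $h_jw=h_ju$.
\end{proof}

\section{The code and the proof of Theorem~\ref{thm:polylog}}
\label{sec:polylog}

Assume that $k\ge12t-33$. Take $M$ from Lemma~\ref{lem:generic}, now with $K$
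columns. For every $K$-tight graph $F$ and all $u,v\in V(F)$, there are column
vectors $\nu_e=\nu_e(F,u,v)\in\Q^K$ such that identically
\begin{equation}\label{eq:solve}
 y_v-y_u=\sum_{e\in E(F)}\nu_eM_e(y_{e^+}-y_{e^-}).
\end{equation}
We apply Proposition~\ref{prop:three} to the following finite sets.
\begin{itemize}[nosep]
\item $\calL$ consists of all matrices
$\sum_{e\in E(F)}\eps_e\nu_e(F,u,v)M_e$ with $\eps_e\in\{0,1,-1\}$.
\item $\calH$ consists of the rows of $M$ and the rows of $I-L$ for all
$L\in\calL$.
\item $\calS$ contains, for each set of $k$ rows of $M$, the vector $\xi$ with
$\xi_0=1$ that spans their kernel. It exists by Lemma~\ref{lem:generic}(a).
\end{itemize}
Let $p$, $D$ and $A$ be the result. For large $q$, the prime $p$ divides no
minor of $M$ and no denominator above. Our hash functions on $A$ are
\[
 u\longmapsto M_eu\in\F_p^D\qquad(e\in[N]).
\]
By Proposition~\ref{prop:three}(i), distinct elements of $A$ collide in at most
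$k-1$ rows. By Corollary~\ref{cor:criterion}, it remains to exclude
$(k-1)$-exact collision graphs.

Suppose that one exists. Among all collision graphs with $r$ vertices and
$(k-1)(r-1)+1$ edges, for some $r\ge2$, choose $G$ with $r$ minimum. Subject to
this, let $G$ have as few adjacent pairs of vertices as possible. By
Lemma~\ref{lem:subgraph}, $G$ is $(k-1)$-exact. Also $r\ge3$, since no pair
carries $k$ edges. Put $s=2r-4$, so that
\begin{equation}\label{eq:count}
 e(G)=K(r-1)-(s+1),\qquad K\ge12r-32=6s-8.
\end{equation}
Every vertex set $X$ with $|X|\ge2$ has
$e_G(X)\le(k-1)(|X|-1)+1<K(|X|-1)$. Thus $G$ has no $K$-tight subgraph.

For distinct vertices $u,v$, let $G/uv$ be obtained by deleting any edges
between them and merging them into one vertex $*$. Every $K$-tight subgraph of
$G/uv$ must contain $*$.

\begin{lemma}[Spreading collisions]\label{lem:spread}
Let $w\ne*$ be a vertex of a $K$-tight subgraph $F$ of $G/uv$. If $h\in\calH$
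and $hv=hu$, then $hw=hu$.
\end{lemma}

\begin{proof}
Put $y_*=u$, and $y_a=a$ for the other vertices $a$ of $F$. Then
$M_e(y_{e^+}-y_{e^-})$ equals $\pm M_e(v-u)$ if $e$ is incident with $v$ in
$G$, and equals zero otherwise. By \eqref{eq:solve}, $w-u=L(v-u)$ for some
$L\in\calL$. Apply Proposition~\ref{prop:three}(ii).
\end{proof}

Let $G^\circ$ be the simple graph of adjacent pairs of $G$. Define the
\emph{length} of an edge $uv$ of $G^\circ$ to be $K$ minus the number of edges
of $G$ joining $u$ and $v$. All lengths are positive. The length of a path is
the sum of the lengths of its edges.

\begin{lemma}\label{lem:short}
Every edge of $G^\circ$ has length at most $s$.
\end{lemma}

\begin{proof}
Suppose that $uv$ has length at least $s+1$. By \eqref{eq:count}, $G/uv$ has at
least $K(r-2)$ edges on $r-1\ge2$ vertices, so it has a $K$-tight subgraph $F$.
Let $w$ be a neighbor of $*$ in $F$. By Lemma~\ref{lem:spread},
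$M_ew=M_eu=M_ev$ for every edge $e$ joining $u$ and $v$. One of the pairs $uw$
and $vw$ is already adjacent in $G$. Moving all edges from $uv$ to that pair
gives a collision graph with fewer adjacent pairs, contrary to the choice of
$G$.
\end{proof}

A \emph{thread} is a path in $G^\circ$ whose interior vertices have degree two
in $G^\circ$.

\begin{lemma}\label{lem:thread}
There is a thread whose length $\Lambda$ satisfies $2s<\Lambda\le K$.
\end{lemma}

\begin{proof}
The graph $G^\circ$ is $2$-connected. Indeed, a cut vertex would give proper
vertex sets $X,X'$ with $|X|+|X'|=r+1$ that together span all edges, and then
$e(G)\le(k-1)(r-1)$. Let $G^\circ$ have $r-1+\beta$ edges, where $\beta\ge1$.
By \eqref{eq:count}, their total length is $K\beta+s+1$.

If $r=3$, then $s=2$ and $\beta=1$, and Lemma~\ref{lem:short} gives $K+3\le6$.
This contradicts $K\ge4$. Hence $s\ge4$ and $K\ge6s-8\ge4s$.

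We next find a thread of length more than $2s$. If $\beta=1$, then $G^\circ$ is
a cycle, and deleting one edge leaves a thread of length at least $K+1$.
Suppose that $\beta\ge2$. Each adjacent pair carries at least $K-s\ge K/2$
edges, and $e(G)<K(r-1)$, so $\beta\le r-2=s/2$. Moreover, $G^\circ$ is a
subdivision of a loopless multigraph of minimum degree at least three. If the
latter has $n'$ vertices and $e'$ edges, then $e'=n'-1+\beta$ and $3n'\le2e'$,
so $e'\le3(\beta-1)$. Thus $G^\circ$ splits into at most $3(\beta-1)$ threads.
Since
\[
 K\beta+s+1\ge6s\beta-8\beta+s+1\ge6s\beta-3s+1>2s\cdot3(\beta-1),
\]
one of them has length more than $2s$.

Finally, take the shortest initial segment of this thread whose length exceeds
$2s$. By Lemma~\ref{lem:short}, its length is at most $3s\le K$.
\end{proof}

Let $u=w_0,w_1,\ldots,w_n=v$ be the thread from Lemma~\ref{lem:thread}. Then
$n\ge3$. Put $w=w_1$. In $G/uv$, the thread becomes a cycle on $n$ vertices
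carrying $Kn-\Lambda\ge K(n-1)$ edges, so it contains a $K$-tight subgraph.
This subgraph uses every vertex of the cycle, because a path whose pairs carry
fewer than $K$ edges is not $K$-tight. By Lemma~\ref{lem:spread},
\begin{equation}\label{eq:final}
 h\in\calH,\quad hv=hu\quad\Longrightarrow\quad hw=hu.
\end{equation}

Now form a labeled graph $G'$ from $G$ by moving the edges on the pair $uw$ to
the pair $uv$, and then deleting $w_1,\ldots,w_{n-1}$. It need not be a
collision graph. It has $r-n+1$ vertices, and
\[
 e(G')\ge K(r-1)-(s+1)-(Kn-\Lambda)+(K-s)\ge K(r-n).
\]
So $G'$ has a $K$-tight subgraph $F'$. As $F'$ is not a subgraph of $G$, it
uses a moved edge, and hence contains $u$ and $v$. Apply \eqref{eq:solve} to
$F'$, with $y_a=a$ for each vertex $a$. Only the moved edges contribute, so
\[
 v-u=L(v-u),\qquad\text{where }
 L=\sum_{e\in E(F')\text{ moved}}\pm\,\nu_eM_e\in\calL.
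\]
The rows of $I-L$ belong to $\calH$, so \eqref{eq:final} gives $w-u=L(w-u)$.
But every moved edge $e$ joins $u$ and $w$ in $G$, so $M_e(w-u)=0$. Therefore
$w-u=0$, although $u$ and $w$ are distinct. This contradiction proves
Theorem~\ref{thm:polylog}.\qed

\section{Regularity and the proof of Theorem~\ref{thm:upper}}
\label{sec:upper}

We begin with two reductions, which are variants of the Johnson-type bound of
\cite{SG} and the deletion argument of \cite[Section~4]{GSW}. Note that in a
$t$-PHF with at least $t$ codewords, every set of at most $t$ codewords is
separated.

\begin{lemma}\label{lem:add}
For $t,t'\ge2$, $N,N'\ge1$ and $q\ge t+t'$,
\[
 p_{t+t'-1}(N+N',q)\le p_t(N,q)+p_{t'}(N',q).
\]
\end{lemma}

\begin{proof}
Consider a code of length $N+N'$ that is larger than the right side. At most
$p_t(N,q)$ codewords lie in no $t$-set that the first $N$ rows fail to
separate. At most $p_{t'}(N',q)$ lie in no $t'$-set that the last $N'$ rows
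fail to separate. Hence some codeword lies in a set of each kind. The union of
these two sets has size at most $t+t'-1$ and is not separated.
\end{proof}

\begin{lemma}\label{lem:clean}
From a $t$-PHF of length $(t-1)(k-1)+1$ one can delete $O(q^{k-1})$ codewords
so that no two remaining codewords agree in $k$ rows.
\end{lemma}

\begin{proof}
Delete every codeword whose restriction to some $k-1$ rows is shared by no
other codeword of the original code. Suppose that two remaining codewords
$c,c'$ agree in $k$ rows. Split the other rows into $t-2$ blocks of size $k-1$.
For each block, pick a codeword other than $c$ in the original code that agrees
with $c$ there. Together with $c$ and $c'$, these form an unseparated set of
size at most $t$.
\end{proof}

For a partition $\calP$ of $[q]$ and a function $g:[q]^k\to\R$, let
$E_j^\calP g$ be obtained by averaging the $j$th variable over its part of
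$\calP$. Put $g_\calP=E_1^\calP\cdots E_{k-1}^\calP g$; the last variable is
not averaged. We use the norms $\|\cdot\|_1$ and $\|\cdot\|_2$ of the uniform
probability measure, and define
\[
 \|g\|_{(j)}=q^{-k}\max_{Y\subseteq[q]}\
 \sum_{(y_i)_{i\ne j}\in[q]^{k-1}}\ \Bigl|\sum_{y_j\in Y}g(y_1,\ldots,y_k)\Bigr|.
\]
For $i\ne j$, the triangle inequality gives
$\|E_i^\calP g\|_{(j)}\le\|g\|_{(j)}$. The next lemma follows from the standard
iterated energy increment; compare \cite{FK,AFKS,Tao}.

\begin{lemma}[Regularity]\label{lem:regular}
For every $\eta>0$ and $\gamma:\mathbb N\to(0,1)$ there is
$L_0=L_0(k,\eta,\gamma)$ with the following property. For every
$f:[q]^k\to[0,1]$ there are a partition $\calP$ of $[q]$ into $L\le L_0$ parts
and a refinement $\calQ$ of $\calP$ such that
\[
 \|f_\calQ-f_\calP\|_2\le\eta,\qquad
 \|f-E_j^\calQ f\|_{(j)}\le\gamma(L)\quad(j\in[k-1]).
\]
\end{lemma}

\begin{proof}
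The energy $\sum_{j<k}\|E_j^\calQ f\|_2^2$ of a partition $\calQ$ lies in
$[0,k]$. On passing to a refinement $\calQ'$, it increases by
$\sum_{j<k}\|E_j^{\calQ'}f-E_j^\calQ f\|_2^2$. If a set $Y$ witnesses
$\|f-E_j^\calQ f\|_{(j)}>\delta$, and $\calQ'$ is obtained by splitting the
parts along $Y$, then $\|E_j^{\calQ'}f-E_j^\calQ f\|_1>\delta$. The energy then
increases by more than $\delta^2$. Hence each partition $\calP$ with $L$ parts
has a refinement $\calQ$, with at most $L2^{k/\gamma(L)^2}$ parts, that
satisfies the second condition.

Start with the trivial partition and repeatedly replace $\calP$ by $\calQ$.
Within $k^3/\eta^2+1$ rounds, there is one in which the energy increases by at
most $\eta^2/k^2$. In that round
$\|E_j^\calQ f-E_j^\calP f\|_2\le\eta/k$ for all $j<k$. Averaging operators in
different variables are commuting contractions, so changing them one at a time
gives $\|f_\calQ-f_\calP\|_2\le\eta$.
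\end{proof}

\begin{proposition}\label{prop:base}
For every $k\ge2$, we have $p_{k+1}(k^2-k+1,q)=o(q^k)$.
\end{proposition}

\begin{proof}
Suppose not. By Lemma~\ref{lem:clean}, for some $0<\eps<1$ and arbitrarily
large $q$ there is a $(k+1)$-PHF $\calC\subseteq[q]^{k^2-k+1}$ of size at least
$\eps q^k$ in which any $k$ rows determine the codeword. Divide the rows other
than $1,\ldots,k$ into blocks $I_1,\ldots,I_{k-1}$ of size $k-1$. Let $f$ be
the indicator function of $\{(c_1,\ldots,c_k):c\in\calC\}$. Apply
Lemma~\ref{lem:regular} with
\[
 \alpha=\frac{\eps}{4k},\qquad\eta=\frac{\alpha^{k+1}}4,\qquad
 \gamma(L)=\frac{\alpha^{2k}}{4kL^k}.
\]

For $c\in\calC$ and $j<k$, let $V_j(c)$ be the part of $\calP$ containing
$c_j$. The \emph{$j$-class} of $c$ consists of the codewords that agree with
$c$ on $I_j$ and have their $j$th entry in $V_j(c)$. Let $Y_j(c)$ be the set of
these $j$th entries. There are at most $Lq^{k-1}$ $j$-classes. Within one of
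them, the $j$th entries are distinct, and so are the $k$th entries. Put
$V(c)=\prod_{j<k}V_j(c)$ and $Y(c)=\prod_{j<k}Y_j(c)$. We seek a codeword $c$
such that
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item $|V_j(c)|\ge\alpha q/L$ for each $j<k$;
\item $|Y_j(c)|\ge\alpha|V_j(c)|$ for each $j<k$;
\item $f_\calP(c_1,\ldots,c_k)\ge\alpha$;
\item $\sum_{y\in V(c)}|(f_\calQ-f_\calP)(y,c_k)|\le\frac14\alpha^k|V(c)|$;
\item $\bigl|\sum_{y\in Y(c)}(f-f_\calQ)(y,c_k)\bigr|
\le\frac14\alpha^k(\alpha q/L)^{k-1}$.
\end{enumerate}

Each of these $2k+1$ inequalities fails for at most $\alpha q^k$ codewords. For
(a), the small parts contain at most $\alpha q$ symbols in total. For (b), the
failing $j$-classes with a given restriction to $I_j$ contain at most
$\sum_{V\in\calP}\alpha|V|=\alpha q$ codewords. For (c), $f$ has density less
than $\alpha$ on each failing cell $V(c)\times\{c_k\}$. For (d), Markov's
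inequality shows that the failing cells have total size at most
$4\alpha^{-k}\eta q^k=\alpha q^k$.

For (e), write $f-f_\calQ=\sum_{j<k}g_j$, where
$g_j=E_1^\calQ\cdots E_{j-1}^\calQ(f-E_j^\calQ f)$, so that
$\|g_j\|_{(j)}\le\gamma(L)$. As $c$ ranges over one $j$-class, $Y_j(c)$ is fixed
and the entries $c_k$ are distinct. The sum of
$|\sum_{y\in Y(c)}g_j(y,c_k)|$ over this class is therefore at most
$q^k\|g_j\|_{(j)}$. Summing over all classes and all $j$ gives
\[
 \sum_{c\in\calC}\Bigl|\sum_{y\in Y(c)}(f-f_\calQ)(y,c_k)\Bigr|
 \le kL\gamma(L)q^{2k-1}
 =\alpha q^k\cdot\tfrac14\alpha^k(\alpha q/L)^{k-1},
\]
and Markov's inequality applies again.

Since $(2k+1)\alpha<\eps$, some $c\in\calC$ satisfies (a)--(e). The function
$f_\calP$ is constant on $V(c)\times\{c_k\}$. By (b) and (c), its sum over
$Y(c)\times\{c_k\}$ is at least $\alpha^k|V(c)|$. By (a), (d) and (e),
\[
 \sum_{y\in Y(c)}f(y,c_k)\ge\tfrac12\alpha^k|V(c)|
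 \ge\tfrac12\alpha^k(\alpha q/L_0)^{k-1}>(k-1)q^{k-2}
\]
for large $q$. Hence some $y\in Y(c)$ has $f(y,c_k)=1$ and $y_j\ne c_j$ for all
$j<k$.

Let $c'$ be the codeword beginning with $(y,c_k)$, and let $c^{(j)}$ be the
member of the $j$-class of $c$ whose $j$th entry is $y_j$. All of these differ
from $c$. Also $c'\ne c^{(j)}$, since otherwise $c'$ would agree with $c$ on
the $k$ rows $I_j\cup\{k\}$. Now $c$ and $c^{(j)}$ agree on $I_j$, the codewords
$c^{(j)}$ and $c'$ agree in row $j$, and $c'$ and $c$ agree in row $k$. So the
set $\{c,c',c^{(1)},\ldots,c^{(k-1)}\}$, of size at most $k+1$, is not
separated. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $t-1=ak+b$ with $a=\lfloor(t-1)/k\rfloor$. By monotonicity in the length,
we may assume that
$N=(t-1)(k-1)+a=a(k^2-k+1)+b(k-1)$. Repeated use of Lemma~\ref{lem:add} gives
\[
 p_t(N,q)\le a\,p_{k+1}(k^2-k+1,q)+b\,p_2(k-1,q).
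\]
This is $o(q^k)$, by Proposition~\ref{prop:base} and
$p_2(k-1,q)=q^{k-1}$.
\end{proof}

\section{The remaining gap}\label{sec:remarks}

Further progress on the lower bounds is tied to the problem of constructing
graphs with many large induced matchings.

\begin{proposition}\label{prop:RS}
Fix $t\ge3$ and $k\ge2$, and let $N=(t-1)(k-1)+1$. There is a bipartite graph
with $q^{k-1}$ vertices in each class and at least $p_t(N,q)-O(q^{k-1})$ edges,
whose edge set splits into $q$ induced matchings.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:add} gives $p_t(N,q)\le p_3(2k-1,q)+(t-3)q^{k-1}$. Apply
Lemma~\ref{lem:clean} to a largest $3$-PHF of length $2k-1$. For each remaining
codeword, join its first $k-1$ entries to its next $k-1$ entries by an edge,
colored with its last entry. Since any $k$ rows determine the codeword, the
graph is simple and the color classes are matchings. If an edge joined two
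other edges of equal color, the three corresponding codewords would not be
separated.
\end{proof}

For $k=2$, the densest known graphs of this kind have
$q^2\exp(-\Theta(\sqrt{\log q}))$ edges, as in the construction of Ruzsa and
Szemer\'edi~\cite{RS}. Theorem~\ref{thm:behrend} reaches this form for every
$t$.

For $3\le t\le k$, suppose that $p_t(N,q)$ is not $o(q^k)$. Then
Proposition~\ref{prop:RS} gives, for infinitely many $n$, graphs on $n$ vertices
with $\Omega(n^{1/(k-1)})$ edge-disjoint induced matchings of size $\Omega(n)$.
The best known construction has $n^{\Omega(1/\log\log n)}$ such
matchings~\cite{FLNRRS}, and it is open whether a fixed power of $n$ is
possible; see \cite[Section~1]{LNNS}. Removing the logarithmic factor from
Theorem~\ref{thm:polylog} would therefore solve that problem. Conversely, if
the number of such matchings is always $n^{o(1)}$, then
$p_t((t-1)(k-1)+1,q)=o(q^k)$ for all $t\ge3$ and $k\ge2$.

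\end{document}
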